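\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Do}{\mathrm{D}[0,1]}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf A short proof of the functional limit theorem\\ for Radix Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leckey, Neininger and Sulzbach showed that the cost of Radix Selection on uniform data, normalized and viewed as a function of the rank, converges to a Gaussian process in the Skorokhod space $\Do$. We give a short elementary proof for every number of buckets. A telescoping identity writes the centered cost as a series of uncorrelated terms, one for each bucket. The central limit theorem handles finitely many levels of buckets, and one fourth moment bound handles all the others. The same proof covers the asymmetric Bernoulli model. The first order results for Markov sources, for quantiles and for a uniform rank, also follow in a few lines.
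\end{abstract}

\section{Introduction}
Radix Selection finds the element of a prescribed rank among $n$ distinct numbers in $[0,1]$ by reading their digits in a fixed base $b\ge2$. It first distributes the numbers into $b$ buckets according to their leading digit. The bucket sizes reveal which bucket holds the desired element. The other buckets are discarded, and the procedure is repeated with the next digit until a single number remains. Each placement of a number into a bucket counts as one \emph{bucket operation}. We write $Y_n(\ell)$ for the number of operations spent on rank $\ell$, and put $Y_n(n+1):=Y_n(n)$.

For independent uniform data and a uniformly chosen rank, Mahmoud, Flajolet, Jacquet and R\'egnier \cite{mfjr} proved that the cost is asymptotically normal. Leckey, Neininger and Sulzbach \cite{lns14} considered all ranks at once. Their main theorem, \cite[Theorem 2.1]{lns14}, states that the process $t\mapsto Y_n(\lfloor tn\rfloor+1)$ has a Gaussian limit in $\Do$ after normalization.

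This note gives a direct proof of that theorem. The starting point is that every datum other than the one sought is discarded exactly once. Subtracting a fixed charge for each discarded datum centers every round of the algorithm. For each finite $n$, this turns the normalized cost into an explicit series with uncorrelated coefficients, up to a deterministic error $O(n^{-1/2})$. Since a bucket is split only if it holds at least two data, the coefficients obey a fourth moment bound that decays with the depth uniformly in $n$. No recurrence, fixed-point equation, tightness criterion or bound on the recursion depth is needed.

Section \ref{sec:uniform} contains the complete proof for uniform data. Section \ref{sec:markov} treats Markov sources, with quantiles in section \ref{sec:quantiles} and a uniform rank in section \ref{sec:average}. The results of \cite{lns14} on tails and path regularity concern the limit processes alone and are not revisited.

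\medskip\noindent
{\bf The data model.} The data $S_1,\ldots,S_n$, $n\ge 2$, are independent, identically distributed strings over $\Sigma=\{0,\ldots,b-1\}$, read as $b$-ary expansions. For a finite word $w$ of length $|w|$, let $\pi(w)$ be the probability that $S_1$ begins with $w$, and let $N(w)$ be the number of data that begin with $w$. Thus $N(w)$ is binomial with parameters $n$ and $\pi(w)$. In the \emph{uniform model}, $\pi(w)=b^{-|w|}$. For a \emph{Markov source} with initial distribution $\mu$ and transition probabilities $p_{ij}<1$,
\[
\pi(w_1\ldots w_k)=\mu_{w_1}p_{w_1w_2}\cdots p_{w_{k-1}w_k}.
\]
In both cases the data are almost surely distinct, which we assume throughout.

\medskip\noindent
{\bf Notation.} The supremum norm is $\|\cdot\|$. The space $\Do$ of c\`adl\`ag functions carries the Skorokhod metric
\[
d_{sk}(f,g)=\inf_\lambda\max\{\|f\circ\lambda-g\|,\|\lambda-\mathrm{id}\|\}\le\|f-g\|,
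\]
where $\lambda$ runs over the increasing homeomorphisms of $[0,1]$; see \cite[Section 12]{bill}. We use the standard fact that $X_n\dto X$ in a separable metric space if and only if $\E\Phi(X_n)\to\E\Phi(X)$ for all bounded Lipschitz functions $\Phi$ \cite[Theorem 11.3.3]{dudley}.

\medskip\noindent
{\bf Earlier proofs.} The argument outlined in \cite{lns14} uses the contraction method and follows the analysis of FIND by Sulzbach, Neininger and Drmota \cite{snd}. Proofs appear in the full version \cite{lns19}. There, a functional contraction argument gives a limit theorem for a process indexed by strings. The theorem for ranks is obtained by a similar argument, together with further work for the Skorokhod topology.

Several ingredients below come from earlier papers. The expression of the cost through the counts $N(w)$, and its approximation by sums of independent variables, are in \cite{lns19}. For $b=2$, a series representation of the limit process of the type used here is in \cite{snd}, where jumps are also aligned by a deformation of time. Ischebeck and Neininger \cite{in} study Quickselect by approximating its cost with the step functions given by the first $K$ levels, and we truncate in the same way. Our contribution is the exact expansion \eqref{series} for finite $n$ and its combination with the bound \eqref{fourth}.

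\section{The uniform model --- all quantiles}\label{sec:uniform}
Let the data be independent and uniform on $[0,1]$, and put
\[
X_n(t):=\frac{Y_n(\lfloor tn\rfloor+1)-\frac{b}{b-1}n}{\sqrt n},\qquad t\in[0,1].
\]
We write $t_1t_2\ldots$ for the $b$-ary expansion of $t$, chosen not to end in an infinite run of the digit $b-1$ unless $t=1$. Let $j(s,t)\in\{0,1,\ldots,\infty\}$ be the number of leading digits that $s$ and $t$ share.

\begin{theorem}[\cite{lns14,lns19}]\label{main}
For every $b\ge2$ we have $X_n\dto G$ in $(\Do,d_{sk})$ as $n\to\infty$, where $G$ is a centered Gaussian process with
\[
\E[G(s)G(t)]=\frac{b}{(b-1)^2}-\frac{b+1}{(b-1)^2}\,b^{-j(s,t)},\qquad s,t\in[0,1],
\]
and $b^{-\infty}:=0$.
\end{theorem}

The map $f\mapsto\sup_t f(t)$ is Lipschitz for $d_{sk}$, so the theorem also describes the most expensive rank.

\begin{corollary}
As $n\to\infty$,
\[
\frac1{\sqrt n}\Big(\max_{1\le\ell\le n}Y_n(\ell)-\frac b{b-1}n\Big)\dto\sup_{t\in[0,1]}G(t).
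\]
\end{corollary}

\noindent{\bf Proof of Theorem \ref{main}.}

\medskip\noindent
\emph{Step 1: a telescoping identity.} Let $x_1x_2\ldots$ be the datum of rank $\ell$, let $N_k:=N(x_1\ldots x_k)$, and let $h$ be the first $k$ with $N_k=1$. Then $Y_n(\ell)=\sum_{k<h}N_k$ and $n-1=\sum_{k<h}(N_k-N_{k+1})$. Hence
\begin{equation}\label{tele}
Y_n(\ell)-\frac b{b-1}(n-1)=\sum_{k\ge0}\ind_{\{N_k\ge2\}}\frac{bN_{k+1}-N_k}{b-1}.
\end{equation}
For a word $w$, possibly empty, and a digit $r$, define
\[
\xi_n(wr):=\ind_{\{N(w)\ge2\}}\frac{bN(wr)-N(w)}{(b-1)\sqrt n}.
\]
Let $J(w)$ be the set of $t\in[0,1]$ that begin with $w$. Let $J_n(w)$ be the set of $t\in[0,1]$ for which the datum of rank $\min\{\lfloor tn\rfloor+1,n\}$ begins with $w$. For each $k$, the families $(J(w))_{|w|=k}$ and $(J_n(w))_{|w|=k}$ partition $[0,1]$ into intervals in lexicographic order, of lengths $\pi(w)$ and $N(w)/n$ respectively. The nonempty intervals are closed on the left and open on the right, except that the last one contains $1$. In this notation \eqref{tele} reads
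\begin{equation}\label{series}
X_n=R_n+\sum_{k\ge1}\sum_{|w|=k}\xi_n(w)\ind_{J_n(w)},
\end{equation}
where $R_n=-\frac{b}{b-1}n^{-1/2}$.

\medskip\noindent
\emph{Step 2: the coefficients are asymptotically Gaussian.} Put $c(r,i):=(b\ind_{\{i=r\}}-1)/(b-1)$. Then $|c|\le1$, and $c(r,i)$ has mean zero for a uniform digit $i$. We have
\begin{equation}\label{iid}
\xi_n(wr)=\frac{\ind_{\{N(w)\ge2\}}}{\sqrt n}\sum_{\nu=1}^n f_{wr}(S_\nu),
\qquad f_{wr}(x):=\ind_{\{x\text{ begins with }w\}}\,c(r,x_{|w|+1}).
\end{equation}
Given the first $|w|$ digits of $S_1$, the variable $f_{wr}(S_1)$ has mean zero. It is therefore uncorrelated with $f_{w'r'}(S_1)$ if $|w'|<|w|$. If $|w'|=|w|$ and $w'\ne w$, the product of the two vanishes. So
\begin{equation}\label{cov}
\E[f_{wr}(S_1)f_{w'r'}(S_1)]=\ind_{\{w=w'\}}\,\pi(w)\,\Gamma(r,r'),
\end{equation}
where
\[
\Gamma(r,r'):=\frac1b\sum_{i\in\Sigma}c(r,i)c(r',i)=\frac{b\ind_{\{r=r'\}}-1}{(b-1)^2}.
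\]
Let $(\xi(wr))_{w,r}$ be a centered Gaussian family with the covariances \eqref{cov}. Since $\Prob(N(w)\ge2)\to1$, the multivariate central limit theorem gives, for every $K$,
\begin{equation}\label{clt}
(\xi_n(w))_{1\le|w|\le K}\dto(\xi(w))_{1\le|w|\le K}.
\end{equation}

\medskip\noindent
\emph{Step 3: the deep levels are small.} Condition on the first $|w|$ digits of all data. The sum in \eqref{iid} then consists of $N(w)$ independent centered terms bounded by $1$. A sum of $m$ such terms has fourth moment at most $m+3m(m-1)$, which is at most $4m(m-1)$ if $m\ge2$. Thus
\begin{equation}\label{fourth}
\E[\xi_n(wr)^4]\le\frac4{n^2}\,\E[N(w)(N(w)-1)]\le4\pi(w)^2.
\end{equation}
Also $\E[\xi(wr)^4]=3\pi(w)^2\Gamma(r,r)^2\le4\pi(w)^2$. Summing over the $b^k$ words of length $k$, we get for all $n$ and $k$
\begin{equation}\label{level}
\E\max_{|w|=k}|\xi_n(w)|\le\Big(\sum_{|w|=k}\E[\xi_n(w)^4]\Big)^{1/4}\le\varepsilon_k:=(4b^{2-k})^{1/4},
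\end{equation}
and the same bound holds with $\xi$ in place of $\xi_n$. Note that $\sum_k\varepsilon_k<\infty$.

\medskip\noindent
\emph{Step 4: the limit process.} Define
\[
G:=\sum_{k\ge1}\sum_{|w|=k}\xi(w)\ind_{J(w)},\qquad\text{that is,}\qquad G(t)=\sum_{k\ge1}\xi(t_1\ldots t_k).
\]
The $k$th level of this series has supremum norm $\max_{|w|=k}|\xi(w)|$. By \eqref{level} the series almost surely converges uniformly, so $G$ is a centered Gaussian process with paths in $\Do$. For fixed $t$ the terms are orthogonal with summable variances, so the series also converges in $L^2$. By \eqref{cov}, with $j=j(s,t)$,
\begin{equation}\label{covG}
\E[G(s)G(t)]=\sum_{k=0}^{j}\pi(t_1\ldots t_k)\,\Gamma(s_{k+1},t_{k+1}).
\end{equation}
This equals
\[
\sum_{k<j}\frac{b^{-k}}{b-1}-\frac{b^{-j}}{(b-1)^2}=\frac b{(b-1)^2}-\frac{b+1}{(b-1)^2}\,b^{-j},
\]
as required.

\medskip\noindent
\emph{Step 5: convergence.} Fix $K$ and consider the step functions
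\[
X_n^K:=\sum_{1\le|w|\le K}\xi_n(w)\ind_{J_n(w)},\qquad
G_n^K:=\sum_{1\le|w|\le K}\xi_n(w)\ind_{J(w)},\qquad
G^K:=\sum_{1\le|w|\le K}\xi(w)\ind_{J(w)}.
\]
With probability tending to $1$ we have $N(w)>0$ for all $|w|=K$. On this event, let $\lambda_n$ be the increasing homeomorphism of $[0,1]$ that maps $J(w)$ affinely onto $J_n(w)$ for each $|w|=K$. Taking unions, it also maps $J(w)$ onto $J_n(w)$ for $|w|<K$. Hence $X_n^K\circ\lambda_n=G_n^K$, and
\[
d_{sk}(X_n^K,G_n^K)\le\|\lambda_n-\mathrm{id}\|\le\sum_{|w|=K}\Big|\frac{N(w)}n-\pi(w)\Big|.
\]
By the law of large numbers, $d_{sk}(X_n^K,G_n^K)\to0$ in probability. Moreover $G_n^K\dto G^K$, because these are the images of the two vectors in \eqref{clt} under one continuous map.

Now let $\Phi:\Do\to\mathbb{R}$ be bounded and $1$-Lipschitz. We have just shown that $\E\Phi(X_n^K)\to\E\Phi(G^K)$. By \eqref{series} and \eqref{level},
\[
\E\|X_n-X_n^K\|\le\|R_n\|+\sum_{k>K}\varepsilon_k,\qquad \E\|G-G^K\|\le\sum_{k>K}\varepsilon_k.
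\]
Therefore $\limsup_n|\E\Phi(X_n)-\E\Phi(G)|\le2\sum_{k>K}\varepsilon_k$. Letting $K\to\infty$ completes the proof. \qed

\section{Markov sources}\label{sec:markov}
Now let the data come from a Markov source, with any $b\ge2$. With $\rho:=\max_{i,j}p_{ij}<1$ we have $\pi(w)\le\rho^{|w|-1}$. The intervals $J_n(w)$ are defined as before. The $J(w)$, $|w|=k$, are again the consecutive intervals of lengths $\pi(w)$ in lexicographic order, with the same convention at the endpoints. For $t\in[0,1]$, the symbols $t_1t_2\ldots$ now denote the string with $t\in J(t_1\ldots t_k)$ for all $k$, and $j(s,t)$ refers to these strings.

\subsection{Quantiles}\label{sec:quantiles}
Put $m_\mu(t):=\sum_{k\ge0}\pi(t_1\ldots t_k)$. For $b=2$ this is the mean function of \cite{lns14}, and the next result contains \cite[Theorem 3.1]{lns14}; see also \cite[Theorem 1.1]{lns19}.

\begin{theorem}\label{lln}
If $t\in[0,1]$ is not an endpoint of any $J(w)$, then $Y_n(\lfloor tn\rfloor+1)/n\to m_\mu(t)$ in $L^q$ for every $1\le q<\infty$. In particular, $\E[Y_n(\lfloor tn\rfloor+1)]=m_\mu(t)n+o(n)$.
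\end{theorem}

\begin{proof}
We may assume $q\ge2$. With $N_k$ as in Step 1 for $\ell=\lfloor tn\rfloor+1$, we have $Y_n(\ell)/n=\sum_{k\ge0}T_{n,k}$, where $T_{n,k}:=\ind_{\{N_k\ge2\}}N_k/n\in[0,1]$. Let $w=t_1\ldots t_k$. By the strong law, the endpoints of $J_n(w)$ converge to those of $J(w)$, so eventually $t\in J_n(w)$. Hence $T_{n,k}\to\pi(w)$ almost surely and in $L^q$. Further,
\begin{equation}\label{dom}
\E[T_{n,k}^q]\le\E[T_{n,k}^2]\le\frac2{n^2}\sum_{|v|=k}\E[N(v)(N(v)-1)]\le2\sum_{|v|=k}\pi(v)^2\le2\rho^{k-1}.
\end{equation}
The $L^q$-norms thus have a summable bound that does not depend on $n$, and we may sum over $k$.
\end{proof}

\noindent
{\bf The asymmetric Bernoulli model.} Let all digits be independent, with $\mu_r=p_{ir}=p_r$. For $b=2$ we allow any $p_1=p\in(0,1)$. More generally, as in \cite[Theorem 1.3]{lns19}, we allow any $b\ge 2$ and $p_r=p_0\beta^r$ with $\beta>0$. Put
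\begin{gather*}
A:=\frac1{1-p_{b-1}},\qquad B:=\frac1{1-p_0},\\
c(r,i):=1-A\ind_{\{i<r\}}-B\ind_{\{i>r\}},\qquad
\Gamma(r,r'):=\sum_{i\in\Sigma}p_i\,c(r,i)c(r',i).
\end{gather*}
For $\beta=1$ these are the $c$ and $\Gamma$ of section \ref{sec:uniform}.

\begin{theorem}[\cite{lns14,lns19}]\label{bern}
In this model, with $m(t):=At+B(1-t)$,
\[
\Big(\frac{Y_n(\lfloor tn\rfloor+1)-m(t)n}{\sqrt n}\Big)_{t\in[0,1]}\dto G\qquad\text{in }(\Do,d_{sk}),
\]
where $G$ is a centered Gaussian process with covariance \eqref{covG}. For $b=2$ and $j=j(s,t)$,
\[
m(t)=\frac{2p-1}{p(1-p)}\,t+\frac1p,\qquad
\E[G(s)G(t)]=\sum_{k=1}^{j}\frac{\pi(t_1\ldots t_k)}{1-p_{t_k}}-\pi(t_1\ldots t_j),
\]
where the last term is $0$ if $j=\infty$.
\end{theorem}

\begin{proof}
We now charge $A$ for each datum discarded to the left and $B$ for each datum discarded to the right. There are $\ell-1$ of the first kind and $n-\ell$ of the second, so \eqref{tele} becomes
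\[
Y_n(\ell)-A(\ell-1)-B(n-\ell)=\sum_{k\ge0}\ind_{\{N_k\ge2\}}\sum_{i\in\Sigma}c(x_{k+1},i)\,N(x_1\ldots x_ki).
\]
Define $\xi_n$ by \eqref{iid} with the new $c$. Then the normalized process has the expansion \eqref{series}, with $\|R_n\|\le(A+B)/\sqrt n$.

Next, $\sum_ip_i\,c(r,i)=0$ for every $r$. This holds for $r=0$ by the choice of $B$. Passing from $r$ to $r+1$ changes the sum by $Bp_{r+1}-Ap_r$, which is zero because
\[
\frac AB=\frac{p_1+\cdots+p_{b-1}}{p_0+\cdots+p_{b-2}}=\beta.
\]
So Step 2 gives \eqref{cov} and \eqref{clt} with the new $\Gamma$. In Step 3 the terms are bounded by $C:=\max|c|$, and both fourth moments are at most $4C^4\pi(w)^2$. Since $\sum_{|w|=k-1}\pi(w)^2\le\rho^{k-1}$, the level bound \eqref{level} holds with the summable sequence $\varepsilon_k:=(4bC^4\rho^{k-1})^{1/4}$. Step 4 up to \eqref{covG} and Step 5 apply without change.

Finally, for $b=2$ we have $A=1/p_0$ and $B=1/p_1$. This gives $\Gamma(r,r)=p_r/(1-p_r)$ and $\Gamma(0,1)=\Gamma(1,0)=-1$, and the stated formulas follow.
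\end{proof}

The case $b=2$ is \cite[Theorem 3.2]{lns14}, where the digit $t_k$ is written $g(t,k)$.

\subsection{A uniform rank}\label{sec:average}
Let $U$ be uniform on $[0,1]$ and independent of the data, so that $W_n:=Y_n(\lfloor Un\rfloor+1)$ is the cost of a uniformly chosen rank. Put $Z_\mu:=m_\mu(U)$, and let $Z^i$ have the law of $Z_\mu$ for the initial distribution $(p_{ir})_{r\in\Sigma}$. For $b=2$ the following is \cite[Theorem 3.5]{lns14}.

\begin{theorem}
We have $W_n/n\to Z_\mu$ in $L^q$ for every $1\le q<\infty$, hence in distribution and with all moments. Moreover,
\begin{equation}\label{system}
Z_\mu\stackrel d=1+\mu_IZ^I,\qquad Z^i\stackrel d=1+p_{iI_i}Z^{I_i}\quad(i\in\Sigma),
\end{equation}
where $I$ and $I_i$ have laws $\mu$ and $(p_{ir})_{r\in\Sigma}$ and are independent of $(Z^r)_{r\in\Sigma}$. The laws of the $Z^i$ form the only integrable solution of the second system. In particular $\E[W_n]=\kappa_\mu n+o(n)$, where $\kappa_\mu=1+\sum_r\mu_r^2\kappa_r$ and the $\kappa_i=\E[Z^i]$ solve $\kappa_i=1+\sum_rp_{ir}^2\kappa_r$.
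\end{theorem}

\begin{proof}
Theorem \ref{lln} applies to all but countably many $t$, and the bound \eqref{dom} does not depend on $t$. Integrating over $t$ gives the convergence in $L^q$. Since $\Prob(U\in J(w))=\pi(w)$, the string attached to $U$ is distributed as $S_1$. Splitting off its first digit gives \eqref{system}, and taking expectations gives the linear equations. The right-hand side of the second system contracts the maximum over $i$ of the $L^1$-Wasserstein distances by the factor $\max_i\sum_rp_{ir}^2\le\rho<1$. This proves uniqueness.
\end{proof}

\end{document}
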